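\documentclass[a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,bbm,a4wide,enumerate,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Ao}{\mathsf{A}}
\newcommand{\Bo}{\mathsf{B}}
\newcommand{\Mo}{\mathsf{M}}
\newcommand{\No}{\mathsf{N}}
\newcommand{\Qo}{\mathsf{Q}}
\newcommand{\Po}{\mathsf{P}}
\newcommand{\Mb}{\overline{\Mo}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Icomp}{c_{\rm inc}}
\newcommand{\Iad}{c_{\rm ed}}
\newcommand{\Srel}[2]{S\big(#1\|#2\big)}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}
\title{Entropic measurement uncertainty relations for conjugate observables:\\ An elementary proof}
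\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barchielli, Gregoratti and Toigo determined the approximate joint measurement of two Fourier conjugate bases in prime power dimension which minimizes the worst-case loss of information. They bounded this loss, and showed that the minimizer is unique in odd dimension. We give a short, self-contained proof of their theorem. It consists of one chain of convexity inequalities, evaluated at a single state: the chain gives optimality, and its equality case gives uniqueness. The parity of the dimension plays no role, so we also obtain the uniqueness they conjectured in dimension $2^n$. Their theorems for two and three spin-1/2 components are recovered by similar means.
\end{abstract}

\section{Introduction}

Quantum uncertainty takes two distinct forms. \emph{Preparation uncertainty relations}, such as the entropic inequality of \cite{MU88}, limit how concentrated the distributions of two observables can be in one state. \emph{Measurement uncertainty relations} (MURs) limit how well one device can imitate both observables \cite{Wer04,BLW14}.

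In \cite{BGT18}, Barchielli, Gregoratti and Toigo measured the quality of the imitation by relative entropy. For target observables $\Ao$ and $\Bo$, the sharp constant in their MUR is
\begin{equation}\label{eq:c}
\Icomp(\Ao,\Bo)=\inf_{\Mo}\sup_\rho\Big\{\Srel{\Ao^\rho}{\Mo^\rho_{[1]}}+\Srel{\Bo^\rho}{\Mo^\rho_{[2]}}\Big\},
\end{equation}
where $\Mo$ is a joint measurement device and $\rho$ is a state; see \cite{BGT17,BG18,BG20} for related developments. The qualitative properties of $\Icomp$ come from compactness and convexity. The substantial task is to solve the minimization in \eqref{eq:c}, and the principal result of this kind is \cite[Theor.~13]{BGT18}, on two mutually unbiased bases (MUBs) related by the Fourier transform of a finite field. This is the theorem we prove again here.

The original proof first shows that a minimizer exists, and makes it covariant under a group of phase-space symmetries. It then calls on the structure theorem for covariant phase-space observables and on the formula for their marginals. Three results of \cite{CHT12}, carried over from cyclic groups to finite fields, come next: the noise threshold for compatibility, the uniqueness of the joint measurement at the threshold, and its informational completeness in odd dimension. The upper bound on $\Icomp$ rests on optimal cloning. Later work has supplied other routes to some of these ingredients. The threshold follows from an incompatibility witness \cite{DSFB19,CHT19}, and informational completeness from the spectrum of a $d^2\times d^2$ matrix \cite{CCT19}. We know of no later proof of the entropic theorem itself.

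We compare an arbitrary device $\Mo$ directly with the candidate $\Mo_0$. Let $D(\Mo)$ be the supremum in \eqref{eq:c}, and $\eps(\Mo)$ the probability that $\Mo$ misidentifies a random vector of the two bases. We show that
\begin{equation}\label{eq:key}
\frac{D(\Mo)}{D(\Mo_0)}\ \geq\ \frac{\eps(\Mo)}{\eps(\Mo_0)}\ \geq\ 1,
\end{equation}
and we read uniqueness off the case of equality. None of the results listed in the previous paragraph is invoked. The tools are the eigenvalues of a sum of two rank-one projections, the orthogonality of characters, and convexity. In particular, informational completeness, which fails in even dimension \cite{CHT12,CCT19}, is not needed at all. This is why the argument also proves the conjecture of \cite[Sect.~5]{BGT18} that the minimizer is unique for $d=2^n$.

Two ideas are borrowed. Averaging a measurement over symmetries is standard in this subject \cite{Wer04,BLW14}, and its combination with field dilations and with convexity in the noise parameter is due to \cite{BGT18}. The second inequality in \eqref{eq:key} is a known bound in state discrimination with post-measurement information \cite{BWW08,CHT18}; its eigenvalue proof is the one behind the witnesses of \cite{DSFB19,CHT19}. Our contribution is the direct comparison at one state, and the uniqueness argument that it makes possible.

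The paper is arranged as follows. Section~\ref{sec:MUB} contains the theorem and its complete proof. Section~\ref{sec:spin} treats spin-1/2 components, and Section~\ref{sec:CO} lists what remains open. Appendix~\ref{app:gen} derives the general properties of $\Icomp$; the other sections do not depend on it.

\subsection{Observables and relative entropy}

We work in a Hilbert space of finite dimension $d$. An \emph{observable} is a finite family of positive operators $\Ao(x)$ with sum $\id$, and its distribution in the state $\rho$ is $\Ao^\rho(x)=\Tr\{\rho\Ao(x)\}$. A \emph{bi-observable} is an observable $\Mo(x,y)$ whose outcomes are pairs. Its \emph{marginals} are $\Mo_{[1]}(x)=\sum_y\Mo(x,y)$ and $\Mo_{[2]}(y)=\sum_x\Mo(x,y)$.

The \emph{relative entropy} of two probabilities is $\Srel\mu\nu=\sum_{x\in\operatorname{supp}\mu}\mu(x)\log[\mu(x)/\nu(x)]\in[0,+\infty]$, with $\log=\log_2$. It is jointly convex, lower semicontinuous, and zero exactly when $\mu=\nu$ \cite{CT06}. Since the logarithm is strictly concave,
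\begin{equation}\label{eq:Jensen}
S\Big(\mu\,\Big\|\,\frac1m\sum_{i=1}^m\nu_i\Big)\leq\frac1m\sum_{i=1}^m\Srel{\mu}{\nu_i},
\end{equation}
and if the two sides are equal and finite, then all the $\nu_i$ coincide on $\operatorname{supp}\mu$.

\subsection{Error function and incompatibility degree}

\begin{definition}[\cite{BGT18}]
Given target observables $\Ao$ and $\Bo$, the \emph{error function} and the \emph{entropic divergence} of a bi-observable $\Mo$ on the product of their outcome sets are
\[
E_\Mo(\rho)=\Srel{\Ao^\rho}{\Mo^\rho_{[1]}}+\Srel{\Bo^\rho}{\Mo^\rho_{[2]}},\qquad D(\Mo)=\sup_\rho E_\Mo(\rho).
\]
The \emph{entropic incompatibility degree} is $\Icomp(\Ao,\Bo)=\inf_\Mo D(\Mo)$, and $\Mo$ is \emph{optimal} if it attains the infimum. For three targets, $\Mo$ has three marginals and $E_\Mo$ has three summands.
\end{definition}

\section{Two conjugate observables in prime power dimension}\label{sec:MUB}

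Let $\F$ be the field with $d=p^n$ elements, and $\chi(x)=\exp(2\pi{\rm i}\operatorname{tr}x/p)$, where $\operatorname{tr}$ is the field trace. We only use that $\chi$ is an additive character with $\sum_{z}\chi(yz)=0$ for $y\neq0$. In $\ell^2(\F)$, take the standard basis $\{\delta_x\}$ and the Fourier basis $\omega_y=d^{-1/2}\sum_z\chi(yz)\delta_z$. The Fourier transform is the unitary operator with $F\omega_y=\delta_y$; it satisfies $F\delta_x=\omega_{-x}$. The targets are
\[
\Qo(x)=\kb{\delta_x}{\delta_x},\qquad \Po(y)=\kb{\omega_y}{\omega_y},\qquad x,y\in\F.
\]
For real $\lam$, put $\Qo_\lam(x)=\lam\Qo(x)+(1-\lam)\id/d$, and define $\Po_\lam$ likewise. Finally, set
\begin{equation}\label{eq:M0}
\Mo_0(x,y)=\frac{\kb{\psi_{x,y}}{\psi_{x,y}}}{2(d+\sqrt d)},\qquad \psi_{x,y}=\delta_x+\chi(-xy)\,\omega_y,\qquad 1-\lam_0=\frac{\sqrt d}{2(\sqrt d+1)}.
\end{equation}

\begin{theorem}\label{teo:main}
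For every prime power $d$, $\Mo_0$ is the unique optimal bi-observable for $\Qo$ and $\Po$. Moreover,
\begin{equation}\label{eq:value}
\Icomp(\Qo,\Po)=\max_{\rho\ \mathrm{pure}}\Big[\Srel{\Qo^\rho}{\Qo_{\lam_0}^\rho}+\Srel{\Po^\rho}{\Po_{\lam_0}^\rho}\Big],
\end{equation}
\begin{equation}\label{eq:bounds}
\log\frac{2\sqrt d}{\sqrt d+1}\leq\Icomp(\Qo,\Po)\leq2\log\frac{2\sqrt d}{\sqrt d+1}<2\log\frac{2(d+1)}{d+3}.
\end{equation}
\end{theorem}

In \cite[Theor.~13]{BGT18}, uniqueness is restricted to $p\neq2$, and the upper bound is the last member of \eqref{eq:bounds}. The proof needs two lemmas, one for each inequality in \eqref{eq:key}.

\subsection{The error probability}

Since $\psi_{x,y}=(\id+\sqrt d\,\Po(y))\delta_x$ and $d\,\Po(y)\Qo(x)\Po(y)=\Po(y)$, we have
\begin{equation}\label{eq:M0bis}
\Mo_0(x,y)=\frac{\Qo(x)+\Po(y)+\sqrt d\,\big[\Qo(x)\Po(y)+\Po(y)\Qo(x)\big]}{2(d+\sqrt d)}.
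\end{equation}
Summing over $y$ or over $x$ shows that $\Mo_0$ is a bi-observable with marginals $\Qo_{\lam_0}$ and $\Po_{\lam_0}$.

For any bi-observable $\Mo$ on $\F\times\F$, define
\[
\eps_1(\Mo)=1-\frac1d\sum_x\ip{\delta_x}{\Mo_{[1]}(x)\delta_x},\qquad
\eps_2(\Mo)=1-\frac1d\sum_y\ip{\omega_y}{\Mo_{[2]}(y)\omega_y},
\]
and let $\eps(\Mo)$ be the mean of these two numbers.

\begin{lemma}\label{lem:eps}
We have $\eps(\Mo)\geq\eps_0:=\frac12(1-1/\sqrt d)$, with equality if and only if each $\Mo(x,y)$ is a scalar multiple of $\Mo_0(x,y)$.
\end{lemma}
\begin{proof}
The unit vectors $\delta_x$ and $\chi(-xy)\omega_y$ have inner product $1/\sqrt d$. Their sum and difference are therefore eigenvectors of $\Qo(x)+\Po(y)$, with eigenvalues $1\pm1/\sqrt d$, and any other eigenvalue is zero. Hence
\[
1-\eps(\Mo)=\frac1{2d}\sum_{x,y}\Tr\big\{\Mo(x,y)[\Qo(x)+\Po(y)]\big\}\leq\frac{1+1/\sqrt d}{2d}\sum_{x,y}\Tr\Mo(x,y)=1-\eps_0 .
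\]
Equality means that each $\Mo(x,y)$ is supported on the top eigenspace, which is spanned by $\psi_{x,y}$.
\end{proof}

\subsection{Averaging the marginals}

For $a,u,v\in\F$ with $a\neq0$, let $U$ be the unitary operator given by the first of the following formulae; the second one follows by inserting the definition of $\omega_y$:
\[
U\delta_x=\chi\big(v(ax+u)\big)\,\delta_{ax+u},\qquad U\omega_y=\chi(-uy/a)\,\omega_{y/a+v}.
\]
We transform bi-observables by
\[
(T_{a,u,v}\Mo)(x,y)=U^*\Mo(ax+u,\,y/a+v)\,U,\qquad (R\Mo)(x,y)=F^*\Mo(y,-x)F.
\]
Let $G$ be the list of all the maps $T_{a,u,v}$ and $T_{a,u,v}R$, and put $\Mb=|G|^{-1}\sum_{g\in G}g\Mo$.

\begin{lemma}\label{lem:av}
For every bi-observable $\Mo$ on $\F\times\F$, the following facts hold.
\begin{enumerate}[(i)]
\item $D(g\Mo)=D(\Mo)$ for all $g\in G$. Moreover, $T_{a,u,v}\Mo_0=\Mo_0$.
\item The marginals of $\Mb$ are $\Qo_\lam$ and $\Po_\lam$, where $(1-\lam)(1-1/d)=\eps(\Mo)$.
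\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $U^*\Qo(ax+u)U=\Qo(x)$ and $U^*\Po(y/a+v)U=\Po(y)$. So $E_{T_{a,u,v}\Mo}(\rho)=E_\Mo(U\rho U^*)$, and $T_{a,u,v}$ fixes \eqref{eq:M0bis}. In the same way, $F^*\Qo(y)F=\Po(y)$ and $F^*\Po(-x)F=\Qo(x)$ give $E_{R\Mo}(\rho)=E_\Mo(F\rho F^*)$.

(ii) We average over $a,u,v$ the matrix element
\[
\ip{\delta_z}{(T_{a,u,v}\Mo)_{[1]}(x)\,\delta_{z'}}=\chi\big(av(z'-z)\big)\,\ip{\delta_{az+u}}{\Mo_{[1]}(ax+u)\,\delta_{az'+u}}.
\]
If $z\neq z'$, the sum over $v$ vanishes. If $z=z'=x$, the average is $1-\eps_1(\Mo)$. If $z=z'\neq x$, then $(az+u,ax+u)$ runs uniformly over the pairs of distinct elements of $\F$, so the average is $\eps_1(\Mo)/(d-1)$. These are the entries of $\Qo_\lam(x)$ with $(1-\lam)(1-1/d)=\eps_1(\Mo)$. The same computation in the basis $\{\omega_z\}$, where the sum over $u$ removes the off-diagonal entries, shows that the averaged second marginal is $\Po_\lam$ with $(1-\lam)(1-1/d)=\eps_2(\Mo)$. Since $R$ exchanges $\eps_1$ and $\eps_2$, averaging over all of $G$ replaces both by $\eps(\Mo)$.
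\end{proof}

\subsection{Optimality and uniqueness}

\begin{proof}[Proof of Theorem \ref{teo:main}]
\emph{The divergence of $\Mo_0$.} We have $E_{\Mo_0}(\rho)=f(\Qo^\rho)+f(\Po^\rho)$, where $f(\mu)=\Srel{\mu}{\lam_0\mu+(1-\lam_0)/d}$. As $f$ is continuous and convex, $E_{\Mo_0}$ attains its maximum at a pure state. Note that $(1-\lam_0)(1-1/d)=\eps_0$. Thus $\lam_0\mu(x)+(1-\lam_0)/d\geq(1-\eps_0)\mu(x)$, and
\[
0\leq f(\mu)\leq-\log(1-\eps_0)=\log\frac{2\sqrt d}{\sqrt d+1},
\]
with equality on the right for a point mass, such as $\Qo^\rho$ with $\rho=\Qo(0)$. This proves \eqref{eq:value} and \eqref{eq:bounds} with $D(\Mo_0)$ in place of $\Icomp(\Qo,\Po)$; the last inequality in \eqref{eq:bounds} is just $2\sqrt d<d+1$.

From now on, fix a state $\rho$ with $E_{\Mo_0}(\rho)=D(\Mo_0)>0$. As $f$ vanishes at the uniform distribution, $\Qo^\rho$ and $\Po^\rho$ are not both uniform. Passing to $F\rho F^*$ exchanges them up to a relabelling, so we may assume that $\Po^\rho$ is not uniform.

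\smallskip\noindent
\emph{Optimality.} Let $\Mo$ be any bi-observable, and $t=\eps_0/\eps(\Mo)$. By Lemma~\ref{lem:eps}, $0<t\leq1$. With $\lam$ as in Lemma~\ref{lem:av} we have $1-\lam_0=t(1-\lam)$, that is,
\[
\Mo_{0\,[1]}=t\,\Mb_{[1]}+(1-t)\Qo,\qquad \Mo_{0\,[2]}=t\,\Mb_{[2]}+(1-t)\Po.
\]
Convexity of the relative entropy, \eqref{eq:Jensen} and Lemma~\ref{lem:av}(i) now give, in turn,
\begin{equation}\label{eq:chain}
D(\Mo_0)=E_{\Mo_0}(\rho)\ \leq\ t\,E_{\Mb}(\rho)\ \leq\ \frac{t}{|G|}\sum_{g\in G}E_{g\Mo}(\rho)\ \leq\ t\,D(\Mo).
\end{equation}
This is \eqref{eq:key}. Hence $\Mo_0$ is optimal, and \eqref{eq:value} and \eqref{eq:bounds} follow.

\smallskip\noindent
\emph{Uniqueness.} Suppose $D(\Mo)=D(\Mo_0)$. Then $t=1$, so by Lemma~\ref{lem:eps} we can write $\Mo(x,y)=[1+h_x(y)]\,\Mo_0(x,y)$ with real functions $h_x$. Also, equality holds throughout \eqref{eq:chain}. By the equality case of \eqref{eq:Jensen}, on the set $\Omega=\operatorname{supp}\Qo^\rho$ all the distributions $(g\Mo)^\rho_{[1]}$ coincide with their mean, which is $\Mo^\rho_{0\,[1]}$. For $g=T_{a,u,v}$, which fixes $\Mo_0$, this says
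\[
\sum_yh_{ax+u}(y/a+v)\,\Mo_0^\rho(x,y)=0,\qquad x\in\Omega .
\]
Given $z\in\F$, choose $u=z-ax$ for each $x\in\Omega$, and add the resulting equations:
\begin{equation}\label{eq:conv}
\sum_yh_z(y/a+v)\,w(y)=0\quad\text{for all $a\neq0$ and $v$},\qquad\text{where}\quad w(y)=\sum_{x\in\Omega}\Mo_0^\rho(x,y).
\end{equation}
The projection $\Pi=\sum_{x\in\Omega}\Qo(x)$ satisfies $\Pi\rho=\rho\Pi=\rho$, so \eqref{eq:M0bis} gives
\[
w(y)=\frac{1+(|\Omega|+2\sqrt d)\,\Po^\rho(y)}{2(d+\sqrt d)}.
\]
Thus $w$ is positive and not constant. Writing $\widehat w(k)=\sum_y\chi(ky)w(y)$, we get $\widehat w(0)\neq0$, and $\widehat w(k_0)\neq0$ for some $k_0\neq0$. Multiply \eqref{eq:conv} by $\chi(kv)$ and sum over $v$:
\[
\widehat{h}_z(k)\,\widehat w(-k/a)=0 .
\]
Taking $a=1$ if $k=0$, and $a=-k/k_0$ otherwise, we find $\widehat h_z(k)=0$ for all $k$. So every $h_z$ vanishes, and $\Mo=\Mo_0$.
\end{proof}

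\begin{remark}\label{rem:square}
The proof never identifies the worst state $\rho$, and in general it is not a basis state. If $d$ is a square, take the uniform superposition over an additive subgroup of order $\sqrt d$. Both target distributions are then uniform on $\sqrt d$ points, so
\[
\Icomp(\Qo,\Po)\geq-2\log\Big(\lam_0+\frac{1-\lam_0}{\sqrt d}\Big)=2\log\frac{2(\sqrt d+1)}{\sqrt d+3}.
\]
Along square dimensions, $\Icomp(\Qo,\Po)$ therefore tends to $2$, while the error at a basis state tends to $1$.
\end{remark}

\section{Spin-1/2 components}\label{sec:spin}

Here $d=2$, the outcomes are $\pm1$, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

\subsection{Two or three orthogonal components}

For orthogonal components the basis states are worst states, and no averaging is needed to find $\Icomp$. The next statement contains \cite[Theors.~11 and 16]{BGT18}. It also shows that the optimal marginals of three components are unique, a question left open in \cite[Sect.~4.2]{BGT18}.

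\begin{theorem}\label{teo:orth}
Let $m\in\{2,3\}$ and $\Ao_i(k)=(\id+k\sigma_i)/2$ for $i=1,\ldots,m$. Then
\[
\Icomp(\Ao_1,\ldots,\Ao_m)=c_m:=\log\frac{2\sqrt m}{\sqrt m+1},
\]
that is, $c_2=\log(4-2\sqrt2)$ and $c_3=\log(3-\sqrt3)$. An observable on $\{\pm1\}^m$ is optimal if and only if it has the same marginals as
\[
\No(x)=2^{-m}\Big(\id+\frac1{\sqrt m}\sum_{i=1}^mx_i\sigma_i\Big),
\]
and then its error equals $c_m$ at each state $\Ao_i(k)$. For $m=2$, only $\No$ is optimal. For $m=3$, so is $(1-x_1x_2x_3)\No(x)$.
\end{theorem}
\begin{proof}
The marginals of $\No$ are $(\id+k\sigma_i/\sqrt m)/2$. For $\rho=(\id+\vec r\cdot\vec\sigma)/2$, we get $E_\No(\rho)=\sum_{i\leq m}s(r_i)$, with
\[
s(r)=\sum_{k=\pm1}\frac{1+kr}2\log\frac{1+kr}{1+kr/\sqrt m}=\frac1{\ln2}\int_{1/\sqrt m}^1\frac{r^2(1-\lam)}{1-\lam^2r^2}\,{\rm d}\lam .
\]
The integral form, noted in \cite{BGT18}, is checked by putting $\lam$ in place of $1/\sqrt m$ in the sum and differentiating. Since $1-\lam^2r^2\geq1-\lam^2$, it gives $s(r)\leq r^2s(1)=r^2c_m$. So $D(\No)=c_m$, attained at each $\Ao_i(k)$.

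Now suppose $D(\Mo)\leq c_m$, and set $q_{i,k}=\Tr\{\Ao_i(k)\Mo_{[i]}(k)\}$. At the state $\rho=\Ao_i(k)$,
\begin{equation}\label{eq:spin}
c_m\geq E_\Mo(\rho)=-\log q_{i,k}+\sum_{j\neq i}\Srel{\Ao_j^\rho}{\Mo_{[j]}^\rho},
\end{equation}
so every $q_{i,k}\geq2^{-c_m}$. On the other hand, $\|\sum_ix_i\sigma_i\|=\sqrt m$ implies
\[
\frac1{2m}\sum_{i,k}q_{i,k}=\frac1{4m}\sum_x\Tr\Big\{\Mo(x)\Big(m\id+\sum_ix_i\sigma_i\Big)\Big\}\leq\frac{m+\sqrt m}{2m}=2^{-c_m}.
\]
Hence every $q_{i,k}=2^{-c_m}$, and the last sum in \eqref{eq:spin} is zero. The marginals of $\Mo$ and $\No$ therefore have the same distributions at all the states $\Ao_i(k)$, and $D(\Mo)=c_m$. This proves that $\No$ is optimal. For $m=3$ those states span all operators, so the marginals of $\Mo$ and $\No$ coincide. Moreover, $x_1x_2x_3\No(x)$ sums to zero over any two of the variables, which gives the last claim. For $m=2$, uniqueness is Theorem~\ref{teo:main} with $\F=\mathbb Z_2$, up to a unitary conjugation and a relabelling.
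\end{proof}

\subsection{Two arbitrary components}

For $\vec c=(c',c'')$ in the unit disk, let
\[
\Ao_{\vec c}(x)=\tfrac12\big[\id+x(c'\sigma_1+c''\sigma_2)\big],\qquad \Bo_{\vec c}(y)=\tfrac12\big[\id+y(c''\sigma_1+c'\sigma_2)\big].
\]
Up to a rotation and a relabelling, any two spin components are $\Ao_{\vec a}$ and $\Bo_{\vec a}$ for a unit vector $\vec a=(a',a'')$ with $0\leq a''\leq1/\sqrt2\leq a'$. For $\gamma\in[-1,1]$, put
\[
\No_\gamma(x,y)=\frac14\Big[(1+\gamma xy)\id+\frac{(x+\gamma y)\sigma_1+(y+\gamma x)\sigma_2}{\sqrt2}\Big].
\]
These operators are projections for $\gamma=\pm1$ and affine in $\gamma$. So $\No_\gamma$ is a bi-observable, and its marginals are $\Ao_{\vec c}$ and $\Bo_{\vec c}$ with $\vec c=(1,\gamma)/\sqrt2$. The following is \cite[Theor.~12]{BGT18}. We keep its segment argument, but do not need to classify covariant bi-observables.

\begin{theorem}
Let $\rho(\phi)=(\id+\cos\phi\,\sigma_1+\sin\phi\,\sigma_2)/2$. Then
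\[
\Icomp(\Ao_{\vec a},\Bo_{\vec a})=\min_{\gamma\in[-1,1]}\max_{\phi}E_{\No_\gamma}(\rho(\phi)),
\]
and $\No_\gamma$ is optimal exactly when $\gamma$ attains the minimum.
\end{theorem}
\begin{proof}
Let $V=(\sigma_1+\sigma_2)/\sqrt2$. The maps sending $\Mo(x,y)$ to $\sigma_3\Mo(-x,-y)\sigma_3$ and to $V\Mo(y,x)V$ are commuting involutions, and they preserve $D$ as in Lemma~\ref{lem:av}(i). Let $\Mb$ be the mean of the four images of $\Mo$. Its invariance under the first map gives $\Mb_{[1]}=\Ao_{\vec c}$ for some $\vec c$, and under the second one $\Mb_{[2]}=\Bo_{\vec c}$. Then
\[
4|c'|=\Big|\sum_{x,y}\Tr\big\{\Mb(x,y)(x\sigma_1+y\sigma_2)\big\}\Big|\leq2\sqrt2,
\]
and $x\sigma_2+y\sigma_1$ gives the same bound for $4|c''|$. So the segment from $\vec c$ to $\vec a$ contains a point $(1,\gamma)/\sqrt2$ with $|\gamma|\leq1$. By convexity, $D(\No_\gamma)\leq D(\Mb)\leq D(\Mo)$. Thus $\Icomp=\inf_\gamma D(\No_\gamma)$, and the infimum is attained because $D$, a supremum of lower semicontinuous functions, is lower semicontinuous.

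It remains to see that $D(\No_\gamma)=\max_\phi E_{\No_\gamma}(\rho(\phi))$. The error is a convex function of the Bloch coordinates $(r_1,r_2)$ alone, so the supremum can be taken over the states $\rho(\phi)$. For $|\gamma|<1$ it is attained by continuity. For $|\gamma|=1$, either the marginals are the targets and the error is zero, or the error is infinite at the state $\No_{\gamma\,[1]}(1)$, which is of the form $\rho(\phi)$.
\end{proof}

\section{Conclusions}\label{sec:CO}

For Fourier conjugate MUBs over a finite field, the chain \eqref{eq:chain} reduces the entropic minimax problem to a linear bound on an error probability. Its equality case singles out the optimal device in every prime power dimension. For orthogonal spin-1/2 components, the linear bound suffices without any averaging.

We have not evaluated the maximum \eqref{eq:value} for general $d$, and Remark~\ref{rem:square} shows that doing so involves more than the basis states. Nor have we addressed uniqueness for two nonorthogonal spin components. Finally, Lemma~\ref{lem:av} uses the fact that affine maps act transitively on pairs of distinct points, so the proof does not cover the Fourier transform over $\mathbb Z_d$ with composite $d$.

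\appendix
\section{General target observables}\label{app:gen}

For completeness, we derive the general properties found in \cite[Sect.~2]{BGT18}. The arguments are condensed from that paper, except that the cloning channel of \cite{Wer98} enters only through explicit Kraus operators. Let $\Ao$ and $\Bo$ have outcome sets $X$ and $Y$. A bi-observable is \emph{sequential} if $\Mo(x,y)=\mathcal J^*_x[\Bo(y)]$ for completely positive maps $\mathcal J_x^*$ with $\sum_x\mathcal J^*_x[\id]=\id$. The \emph{error/disturbance coefficient} $\Iad(\Ao,\Bo)$ is the infimum of $D$ over sequential bi-observables.

\begin{theorem}
The following properties hold.
\begin{enumerate}[(i)]
\item For every $\Mo$, the supremum defining $D(\Mo)$ is attained at a pure state.
\item The minimizers for $\Icomp$ (resp.\ $\Iad$) form a nonempty compact convex set. The coefficient is zero if and only if some bi-observable (resp.\ sequential bi-observable) has marginals $\Ao$ and $\Bo$, and these bi-observables are then the minimizers.
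\item Both coefficients are unchanged by unitary conjugation and relabelling, and $\Icomp$ is symmetric.
\item $\Icomp\leq\Iad$, with equality if all the $\Bo(y)$ are projections.
\item With $H$ the Shannon entropy, $\Iad\leq\log|X|-\inf_\rho H(\Ao^\rho)$. Moreover,
\[
\Iad\leq\log\frac{2(d+1)}{d+2+\min_x\Tr\Ao(x)}+\log\frac{2(d+1)}{d+2+\min_y\Tr\Bo(y)}\leq2.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) If a unit vector is annihilated by some $\Mo_{[1]}(x)$ but not by $\Ao(x)$, or by some $\Mo_{[2]}(y)$ but not by $\Bo(y)$, the error is infinite there. Otherwise $\Ao\leq C\Mo_{[1]}$ and $\Bo\leq C\Mo_{[2]}$ for some constant $C$. As $r\log(r/s)$ is continuous on $\{0\leq r\leq Cs\}$, $E_\Mo$ is then continuous and convex.

(ii) $D$ is convex and lower semicontinuous, and both classes of bi-observables are compact and convex. Also, $D(\Mo)=0$ exactly when the marginals of $\Mo$ are the targets.

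(iii) Apply the same conjugation, relabelling or exchange to the bi-observables and states. The first two operations carry sequential bi-observables to sequential ones.

(iv) The inequality is clear. Let the $\Bo(y)$ be projections. Merging the outcomes $y$ with $\Bo(y)=0$ into another outcome does not increase $D$, so we may discard them. Every $\Mo$ is then sequential, with $\mathcal J_x^*[Z]=\sum_y\Mo(x,y)\Tr\{Z\Bo(y)\}/\Tr\Bo(y)$, as observed in \cite{HW10}.

(v) The first bound comes from $\mathcal J^*_x[Z]=Z/|X|$. For the second one, fix an orthonormal basis $\{e_j\}$, let $K_{xjl}=\kb{e_j}{e_l}\Ao(x)^{1/2}+\ip{e_l}{\Ao(x)^{1/2}e_j}\id$, and take
\[
\mathcal J_x^*[Z]=\frac{\sum_{j,l}K_{xjl}^*ZK_{xjl}}{2(d+1)}=\frac{(\Tr Z)\Ao(x)+(\Tr\Ao(x))Z+\Ao(x)Z+Z\Ao(x)}{2(d+1)}.
\]
Then $2(d+1)\Mo_{[1]}(x)=(d+2)\Ao(x)+(\Tr\Ao(x))\id\geq(d+2+\Tr\Ao(x))\Ao(x)$, and likewise for $\Mo_{[2]}$ and $\Bo$. This bounds every ratio inside the logarithms of $E_\Mo$ as required.
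\end{proof}

\end{document}
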